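\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,bm,mathtools,enumerate}
\usepackage[margin=24truemm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\wt}{\widetilde}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\St}{\mathit{St}}
\newcommand{\EP}{\mathrm{EP}}
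\newcommand{\mW}{m_{\mathrm{Wh}}}
\newcommand{\mE}{m_{\mathrm{ell}}}

\title{Trilinear forms for metaplectic covers of $\SL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a multiplicity formula for invariant trilinear forms on representations of metaplectic covers of $\SL_2$ over a $p$-adic field, for all degrees and all $p$. It has a correction term, which vanishes outside finitely many triples and which we evaluate for $p\geq5$.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection*{Background \& Main results}
In 1990, Prasad \cite{pra1} proved that three irreducible representations of $\GL_2$ over a $p$-adic field $F$ carry at most one invariant trilinear form up to a scalar, and determined when one exists. Waldspurger \cite{wal2} later expressed multiplicities of this kind, for special orthogonal groups, as integrals of characters. Prasad \cite{pra2} proposed that such integrals compute an Euler characteristic in general, and Chan--Savin \cite{cs} proved the vanishing of the higher terms for generic representations of general linear groups.

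The same question can be asked for three representations of metaplectic covers of $G=\SL_2(F)$ whose tensor product descends to $G$. If one of them is a Weil representation, the trilinear forms are Fourier--Jacobi models, and the answer is given by the theta correspondence \cite{wal1,ato}. The case of two cubic theta representations and a representation of the linear group arose in the work of Ginzburg--Jiang--Rallis \cite{gjr} on the symmetric cube, and was studied locally by Cai--Fan--She \cite{cfs}. Related restriction problems for the double cover of $\GL_2$ were treated by Patel \cite{pat2} and Patel--Prasad \cite{pp}. In general neither Whittaker functionals nor trilinear forms are unique, and to our knowledge no formula for the multiplicity has been given, even for two representations of the double cover and one of $G$. The purpose of this paper is to give one for all covers, including those whose degree is divisible by $p$.

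Let $\bpi=(\pi_1,\pi_2,\pi_3)$ be a triple of irreducible infinite-dimensional genuine representations of covers of $G$, of degrees $n_1,n_2,n_3\geq1$. Assume that their central characters have trivial product, as there is no invariant form otherwise. Put $S=F^\times/F^{\times2}$. We write $w_i(a)$ for the dimension of the space of $\psi_a$-Whittaker functionals on $\pi_i$, and $\Theta_i$ for the character of $\pi_i$. Let $\epsilon(a_1,a_2,a_3)$ be $+1$ if the quadratic form $a_1x^2+a_2y^2+a_3z^2$ is isotropic, and $-1$ if not.

\begin{theorem}[=Theorems \ref{thm:formula} and \ref{thm:exceptional}]
We have
\[
\dim\Hom_G(\pi_1\otimes\pi_2\otimes\pi_3,\C)
=\frac1{|S|}\sum_{a_1,a_2,a_3\in S}\epsilon(a_1,a_2,a_3)\prod_{i=1}^3w_i(a_i)
+\int_{\mathrm{ell}}\Theta_1\Theta_2\Theta_3\,dc+e(\bpi),
\]
where the integral is a principal value over the regular elliptic conjugacy classes, and $e(\bpi)$ is the dimension of $\Ext^1_G(\pi_1\otimes\pi_2\otimes\pi_3,\C)$. The term $e(\bpi)$ is zero unless, up to order,
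\begin{enumerate}[(1)]
\item the $\pi_i$ are theta representations of degrees $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$; or
\item $\pi_1$ and $\pi_2$ are even Weil representations, and $\pi_3$ is a constituent of a reducible unitary principal series representation of $G$.
\end{enumerate}
If $p\geq5$, then $e(\bpi)\leq1$, and the triples with $e(\bpi)=1$ are those listed in Proposition \ref{prop:list}.
\end{theorem}

For a given $F$ there are only finitely many triples as in (1) and (2). When $p=2$ or $3$, their $e(\bpi)$ is the nullity of the finite matrix \eqref{eq:complex}, which we have not evaluated.

For tame covers the formula has the following consequences.

\begin{corollary}[=Corollaries \ref{cor:sc} and \ref{cor:theta}]
Let $n$ be the least common multiple of the $n_i$, and assume that $p\nmid2n$.
\begin{enumerate}[(1)]
\item If the $\pi_i$ are supercuspidal and $-1\in F^{\times n}$, then the multiplicity is equal to that of the three representations of $G$ compactly induced from the same data.
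\item If the $\pi_i$ are theta representations of odd degrees, then the multiplicity is $1+\frac12(n_1-1)(n_2-1)(n_3-1)$, except in degrees $(3,3,3)$, where it is $6$.
\end{enumerate}
\end{corollary}

We first show that the tensor product of the three coefficient systems of Schneider--Stuhler \cite{ss} on the Bruhat--Tits tree computes the homology of $\pi_1\otimes\pi_2\otimes\pi_3$. It follows that the Euler characteristic is the elliptic integral plus a trilinear function of $w_1,w_2,w_3$ which is the same for all covers. We identify this function on the double cover, where the Weil representations show that its coefficients are invariants of ternary quadratic forms. Finally, a class in degree one gives a measure of total mass zero on the projective line, and this forces the list above.

\subsection*{Organization}
Two elementary tools are collected in \S\ref{sec:prelim}. In \S\ref{sec:main} we recall what we need about the covering group and state the main theorems. The finite complex is constructed in \S\ref{sec:complex}. Its Euler characteristic is computed in \S\ref{sec:euler}, and its first homology in \S\ref{sec:exceptional}. Tame covers are the subject of \S\ref{sec:tame}.

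\subsection*{Convention \& Notation}
Throughout, $F$ is a finite extension of $\mathbb{Q}_p$, with integers $\OO$, maximal ideal $\pp=\varpi\OO$, and residue field $k$ of order $q$. Put $\nu=\ord(2)$. We fix a nontrivial character $\psi$ of $F$, and put $\psi_a(x)=\psi(ax)$. Representations are smooth and complex, and $\pi^\vee$ is the contragredient of $\pi$. Induction and Jacquet modules are not normalized. Integrals over compact groups use the Haar measure of total mass $1$. We write
\[
t(a)=\begin{pmatrix}a&\\&a^{-1}\end{pmatrix},\qquad
n(b)=\begin{pmatrix}1&b\\&1\end{pmatrix},\qquad
n^-(b)=\begin{pmatrix}1&\\b&1\end{pmatrix},
\]
and $T$, $N$, $N^-$ for the corresponding subgroups of $G$. Put $B=TN$, $\delta(t(a))=|a|^2$, $N(\pp^j)=n(\pp^j)$, $N^-(\pp^j)=n^-(\pp^j)$, and $T_l=t(1+\pp^l)$. The derived functors of coinvariants are written $H_i(G,-)$, so that $\Ext^i_G(\Pi,\C)$ is the dual of $H_i(G,\Pi)$.

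\section{Trees and finite groups}\label{sec:prelim}
\subsection{Idempotents on a tree}
The first lemma is the one-dimensional case of a theorem of Meyer--Solleveld \cite{ms}. Suppose that for every vertex $x$ of a tree we are given an idempotent $P_x$ on a vector space $V$, and that
\begin{equation}\label{eq:consistent}
P_xP_y=P_yP_x\ \text{ if $x,y$ are adjacent},\qquad
P_xP_y=P_xP_zP_y\ \text{ if $z$ lies between $x$ and $y$}.
\end{equation}
Put $V_x=P_xV$, and $V_{xy}=V_x\cap V_y$ for an edge $xy$. Given a root $o$, put $V'_o=V_o$ and $V'_y=(1-P_z)V_y$ for $y\neq o$, where $z$ is the neighbor of $y$ towards $o$.

\begin{lemma}\label{lem:tree}
The chain complex
\[
0\to\bigoplus_{xy}V_{xy}\to\bigoplus_xV_x\to\sum_xV_x\to0
\]
is exact, and $\sum_xV_x=\bigoplus_yV'_y$.
\end{lemma}
\begin{proof}
The first map is injective since a tree has no cycles. Suppose that $\sum v_x=0$, where $v_x\in V_x$ and $x$ runs over a finite subtree. If $y$ is a leaf of the subtree with neighbor $z$, then
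\[
v_y=-\sum_{x\neq y}P_yP_xv_x=-\sum_{x\neq y}P_yP_zv_x\in V_{yz}.
\]
We can thus remove $y$ by subtracting a boundary, and exactness follows by induction. The $V'_y$ span $\sum V_x$ because $V_y=V_{yz}\oplus V'_y$. They are independent by the displayed relation, applied to a vertex farthest from $o$.
\end{proof}

\subsection{Averages over $\SL_2(k)$}
Assume that $q$ is odd. Let $H=\SL_2(k)$, let $U$ be its upper or lower unipotent subgroup, and let $w$ be a Weyl element. A vector has \emph{weight} $\alpha$ if $t(a)$ acts on it by $\alpha(a)$. The principal series representation $R(\alpha)\cong R(\alpha^{-1})$ is irreducible if $\alpha^2\neq1$. We have $R(1)=\one\oplus\St$. For the quadratic character $\chi$, the representation $R(\chi)$ is the sum of two irreducible \emph{halves}. For an irreducible non-cuspidal $\rho$, the weights of $\rho^U$ have multiplicity one. Let $A$ be the operator on $\rho^U$ given by $w$ followed by averaging over $U$. The quadratic relation in the Hecke algebra gives
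\begin{equation}\label{eq:hecke}
A=1\ \text{ if }\rho=\one,\qquad A=-q^{-1}\ \text{ if }\rho=\St,\qquad A^2=\pm q^{-1}\ \text{ otherwise}.
\end{equation}

\begin{lemma}\label{lem:average}
Let $\rho_1,\rho_2,\rho_3$ be irreducible, and let $0\neq\xi_i\in\rho_i^U$ have weights $\alpha_i$ with $\alpha_1\alpha_2\alpha_3=1$. Let $\xi^H$ be the average of $\xi=\xi_1\otimes\xi_2\otimes\xi_3$ over $H$.
\begin{enumerate}[(1)]
\item If $\alpha_i^2\neq1$ for some $i$, then $\xi^H\neq0$.
\item If $\rho_3=\one$, then $\xi^H\neq0$ if and only if $\rho_2\cong\rho_1^\vee$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\xi$ is fixed by a Borel subgroup, $(q+1)\langle\xi^H,\xi\rangle=\langle\xi,\xi\rangle+q\langle w\xi,\xi\rangle$ for invariant inner products on the $\rho_i$. In (1) the last term vanishes, as $w\xi_i$ has weight $\alpha_i^{-1}\neq\alpha_i$. Assertion (2) holds because the pairing between $\rho_1^U$ and $(\rho_1^\vee)^U$ is perfect.
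\end{proof}

\section{Main theorem}\label{sec:main}
\subsection{The covering group}
Let $\mu$ be the group of all roots of unity in $F$, and let
\[
1\to\mu\to\wt G\to G\to1
\]
be the cover defined by the Hilbert symbol $(\ ,\ )$ of degree $|\mu|$ \cite{kub}. A tilde denotes a preimage in $\wt G$. A representation of $\wt G$ has \emph{degree} $n$ if $\mu$ acts by a character of order $n$. These are the genuine representations of the $n$-fold cover, and degree $1$ means a representation of $G$. The center $\wt Z$ of $\wt G$ is the preimage of $\{\pm1\}$.

The groups $N$ and $N^-$ lift uniquely to $\wt G$, and we identify them with their lifts. Put $\wt w(a)=n(a)n^-(-a^{-1})n(a)$ and $h(a)=\wt w(a)\wt w(-1)$. Then $h(a)$ lifts $t(a)$, and we normalize the symbol so that $h(a)h(b)=(a,b)h(ab)$.

\subsection{Representations of the covering group}
Let $\pi$ be a representation of $\wt G$ of finite length. We write $J(\pi)=\pi_N$ and $w_\pi(a)=\dim\pi_{N,\psi_a}$. The latter is finite and depends only on the class of $a$ in $S$. An irreducible representation of $\wt T$ has \emph{exponent} $r$ if central elements above $t(a)$ act with absolute value $|a|^{1+r}$. The exponents of $\pi$ are those of the constituents of $J(\pi)$, and they are also the exponents of $\pi^\vee$. We use the following known facts.

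\begin{enumerate}[(R1)]
\item Let $\pi$ be irreducible of degree $n$. Then $J(\pi)$ has length at most two \cite{bz}. If the length is zero, $\pi$ is supercuspidal. If it is two, $\pi$ is an \emph{irreducible principal series}: its exponents are $\pm r$ for some $r$, and $\pi\cong\Ind_{\wt B}^{\wt G}\sigma$ for every irreducible quotient $\sigma$ of $J(\pi)$. If it is one, $\pi$ is a constituent of a reducible principal series. In that case either the exponent is $0$, or $h(a^n)$ acts on $J(\pi)$ by $|a|^{n\pm1}$ and the exponent is $\pm1/n$. The last assertion follows by restriction from the formula for the composite of intertwining operators on covers of $\GL_2$ \cite[Theorem I.2.6]{kp}; see also \cite{gs}.

\item The character $\Theta_\pi$ is locally integrable, is locally constant on the regular set, and has a local character expansion at $1$ \cite{li}. The coefficients of the regular nilpotent orbits are the numbers $w_\pi(a)$ \cite{pat1}. Consequently a linear combination $\sum z_\pi\Theta_\pi$, in which the degrees may differ, is constant near $1\in\wt G$ if and only if $\sum z_\pi w_\pi=0$.

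\item The Weil representation $\omega_a$ of the quadratic form $ax^2$ is the sum of two irreducible representations $\omega_a^\pm$ of degree $2$. A lift of $-1$ acts on them by opposite scalars, and $w_{\omega_a^\pm}$ is the indicator function of $a\in S$. The representation $\omega_a\otimes\omega_b$ of $G$ depends only on the isometry class of $ax^2+by^2$. The same holds for the function $\Theta_{\omega_a}\Theta_{\omega_b}$ on the regular set, because the character of the Weil representation of a symplectic space is a class function on $\{\det(g-1)\neq0\}$ which is multiplicative in orthogonal sums \cite{tho}.
\end{enumerate}

A \emph{theta representation} of degree $n\geq2$ is an irreducible $\pi$ for which $J(\pi)$ is irreducible of exponent $-1/n$. There are finitely many. Those of degree $2$ are the $\omega_a^+$. For odd $n$, a theta representation is determined by the character of $\mu$. For $n=1$ the same condition would define the trivial representation.

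We also fix a finite set $\mathcal T$ of irreducible representations of $G$ on which $-1$ acts trivially. It consists of $\one$, one irreducible principal series, and, for each quadratic extension $E/F$, the two members of one supercuspidal $L$-packet of cardinality two attached to $E$ \cite{ll}. For these two members, the functions $w_\tau$ are the indicator functions of the two cosets of the norm group of $E$. Hence the $w_\tau$ with $\tau\in\mathcal T$ span $\C^S$. By (R2), \emph{every character of $\wt G$ agrees near $1$ with a linear combination of the $\Theta_\tau$, $\tau\in\mathcal T$.}

\subsection{Definition of the two terms}
A triple $\bpi=(\pi_1,\pi_2,\pi_3)$ of representations of finite length is \emph{compatible} if $\wt Z$ acts on them by characters with trivial product. Then $\Pi=\pi_1\otimes\pi_2\otimes\pi_3$ is a representation of $G$, and $\Theta_1\Theta_2\Theta_3$ is a function on $G$. We put
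\begin{gather*}
m(\bpi)=\dim H_0(G,\Pi),\qquad e(\bpi)=\dim H_1(G,\Pi),\\
\mW(\bpi)=\frac1{|S|}\sum_{a_1,a_2,a_3\in S}\epsilon(a_1,a_2,a_3)\,w_1(a_1)w_2(a_2)w_3(a_3).
\end{gather*}
Let $D(\gamma)=\tr(\gamma)^2-4$. The measure $dc$ on the regular elliptic classes is defined by
\[
\int_{\mathrm{ell}}\varphi\,dc=\sum_{T'}\frac1{|N_G(T')/T'|}\int_{T'}|D(\gamma)|\varphi(\gamma)\,d\gamma,
\]
where $T'$ runs over the conjugacy classes of compact maximal tori. Put $\Omega_\eta=\{\gamma\in G:|\tr(\gamma)-2|\leq\eta\}$ and
\[
\mE(\bpi)=\lim_{\eta\to0}\int_{\mathrm{ell}\,\setminus\,\pm\Omega_\eta}\Theta_1\Theta_2\Theta_3\,dc.
\]

\begin{lemma}\label{lem:pv}
The limit exists.
\end{lemma}
\begin{proof}
There are two elliptic classes $\gamma,\gamma'$ of each elliptic trace, and interchanging them preserves $dc$. For $\tau\in\mathcal T$ we have $\Theta_\tau=O(|D|^{-1/2})$. Moreover $\Theta_\tau(\gamma)+\Theta_\tau(\gamma')$ is bounded, since characters of $\GL_2(F)$ are bounded on the elliptic elements of $G$. Hence near $1$ we can write $\Theta_i(\gamma)=u_i+v_i$ and $\Theta_i(\gamma')=u_i-v_i$, with $u_i=O(1)$ and $v_i=O(|D|^{-1/2})$. In the sum of the two products the term $v_1v_2v_3$ cancels, and the rest is $O(|D|^{-1})$, which is integrable for $dc$. By compatibility the same holds near $-1$.
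\end{proof}

\subsection{Main theorem}
\begin{theorem}\label{thm:formula}
For every compatible triple, $m(\bpi)$ and $e(\bpi)$ are finite, and
\[
m(\bpi)=\mW(\bpi)+\mE(\bpi)+e(\bpi).
\]
\end{theorem}
\begin{proof}
Combine Propositions \ref{prop:complex} and \ref{prop:euler}.
\end{proof}

\begin{theorem}\label{thm:exceptional}
Let $\bpi$ be a compatible triple of irreducible infinite-dimensional representations. Then $e(\bpi)=0$ unless, up to order, one of the following holds.
\begin{enumerate}[(1)]
\item The $\pi_i$ are theta representations of degrees $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$.
\item $\pi_1$ and $\pi_2$ are theta representations of degree $2$, and $\pi_3$ is a constituent of a reducible unitary principal series of $G$.
\end{enumerate}
If $p\geq5$, then $e(\bpi)=1$ for the triples listed in Proposition \ref{prop:list}, and $e(\bpi)=0$ for all others.
\end{theorem}
\begin{proof}
This is proved in Propositions \ref{prop:vanishing} and \ref{prop:list}.
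\end{proof}

\begin{corollary}
Let $\bpi$ be as in Theorem \ref{thm:exceptional}, and assume that $\pi_3=\Ind_{\wt B}^{\wt G}\sigma$. Then
\[
m(\bpi)=\dim\sigma\cdot\sum_{a\in S}w_1(a)w_2(-a).
\]
\end{corollary}
\begin{proof}
Here $e(\bpi)=0$, the character $\Theta_3$ vanishes on the elliptic set, and $w_3$ is the constant $\dim\sigma$. An anisotropic binary form represents exactly half of the classes in $S$. Therefore $\sum_c\epsilon(a,b,c)$ is $|S|$ if $b=-a$ in $S$, and $0$ otherwise.
\end{proof}

\section{A finite complex}\label{sec:complex}
\subsection{Congruence subgroups}
Let $x_j$ $(j\in\Z)$ be the vertices of the standard apartment in the Bruhat--Tits tree of $G$. We number them so that the stabilizer $K_j$ of $x_j$ meets $N$ in $N(\pp^j)$ and $N^-$ in $N^-(\pp^{-j})$. Put $I=K_0\cap K_1$. The principal congruence subgroup of level $l\geq1$ in $K_j$ is
\begin{equation}\label{eq:U}
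U^l_{x_j}=N(\pp^{l+j})\,T_l\,N^-(\pp^{l-j}).
\end{equation}
The cover splits over an open subgroup, and any two splittings agree near $1$. So, for all large $l$, we can lift $U^l_{x_0}$ and $U^l_{x_1}$ by one splitting such that the lifts are normal in $\wt K_0$ and $\wt K_1$, the splitting is the canonical one on the unipotent factors, and the lift of $T_l$ commutes with $h(\varpi)$. By conjugation we obtain a subgroup $U^l_x\subset\wt G$ for every vertex $x$, and \eqref{eq:U} holds in $\wt G$ for all $j$. On a cover of degree prime to $p$, every $l\geq1$ is allowed.

Every geodesic segment can be moved into the standard apartment. Thus \eqref{eq:U} gives the following.
\begin{enumerate}[(U1)]
\item If $x$ and $y$ are adjacent, then $U^l_x$ and $U^l_y$ normalize each other.
\item If $z$ lies between $x$ and $y$, then $U^l_z\subset U^l_xU^l_y$.
\item If $x$ and $y$ are at distance at most $d$, then $U^{l+d}_x\subset U^l_y$.
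\end{enumerate}
By (U1) and (U2), the operators $P_x$ of averaging over $U^l_x$ satisfy \eqref{eq:consistent} on any representation $\pi$. We say that $\pi$ has \emph{level $l$} if $\pi=\sum_xP_x\pi$. A representation of finite length has level $l$ for all large $l$.

\subsection{Fixed vectors in a tensor product}
\begin{lemma}\label{lem:key}
Let $\pi_1$ and $\pi_2$ have level $l>\nu$. For every vertex $o$, the space of vectors in $\pi_1\otimes\pi_2$ fixed by the diagonal action of $U^l_o$ is contained in
\[
W'=\sum_z\pi_1^{U_z^{l+\nu}}\otimes\pi_2^{U_z^{l+\nu}}.
\]
\end{lemma}
\begin{proof}
We take $o=x_0$; the case $o=x_1$ differs only by a shift of indices. By Lemma \ref{lem:tree} at level $l$,
\[
\pi_1\otimes\pi_2=\bigoplus_{y_1,y_2}V'_{1,y_1}\otimes V'_{2,y_2},
\]
and $\wt K_0$ permutes the summands. Since $W'$ is stable under $\wt G$, it is enough to show that each summand either lies in $W'$ or is killed by averaging over some subgroup of $U^l_o$.

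Let $r_i$ be the distance from $o$ to $y_i$. We may assume that $r=r_1\geq r_2$, that $r\geq1$, and that $y_1=x_r$. By \eqref{eq:U}, the operator $P_{x_{r-1}}$ acts on $V_{1,y_1}$ by averaging over $N(\pp^{l+r-1})$. Hence this averaging kills $V'_{1,y_1}$.

Suppose first that $r_2<r$. Then $N(\pp^{l+r-1})\subset U_o^{l+r-1}\subset U^l_{y_2}$ by (U3). This group acts trivially on the second factor, so averaging over it kills the summand.

Suppose next that $r_2=r$. Let $z$ be the last common vertex of the geodesics from $o$ to $y_1$ and $y_2$, and let $j$ be its distance to each $y_i$. If $j\leq\nu$, the summand lies in $W'$ by (U3). Assume that $j>\nu$. After applying $n^-(1)$ if necessary, we have $y_2=n(b)x_r$ with $\ord(b)=r-j$. Consider the group of elements
\[
n(b)t(a)n(-b)=n\bigl(b(1-a^2)\bigr)t(a),\qquad a\in1+\pp^{l+j-1-\nu},
\]
where $t(a)$ is taken in the lift of $T_l$. The left side shows that it lies in $U^l_o\cap U^l_{y_2}$. The right side shows that it acts on $V_{1,y_1}$ through $n(b(1-a^2))$. As $l>\nu$, squaring maps $1+\pp^{l+j-1-\nu}$ isomorphically onto $1+\pp^{l+j-1}$. So $b(1-a^2)$ is uniformly distributed in $\pp^{l+r-1}$, and averaging again kills the summand.
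\end{proof}

\begin{proposition}\label{prop:complex}
Let $\bpi$ be a compatible triple of level $l_0>\nu$, and let $l\geq l_0+\nu$. Put $V_{i,j}=\pi_i^{U^l_{x_j}}$ for $j=0,1$, and $V_{i,I}=V_{i,0}\cap V_{i,1}$. Then $H_*(G,\Pi)$ is the homology of the finite-dimensional complex
\begin{equation}\label{eq:complex}
C_1=\Bigl(\bigotimes_{i=1}^3V_{i,I}\Bigr)^{I}\longrightarrow
C_0=\Bigl(\bigotimes_{i=1}^3V_{i,0}\Bigr)^{K_0}\oplus\Bigl(\bigotimes_{i=1}^3V_{i,1}\Bigr)^{K_1},
\end{equation}
where the map is given, up to signs, by averaging over $K_0$ and $K_1$.
\end{proposition}
\begin{proof}
We may assume that $l=l_0+\nu$. Let $W=\pi_1\otimes\pi_2$, and let $W'$ be as in Lemma \ref{lem:key} for the level $l_0$. Then $W/W'$ has no nonzero vector fixed by any $U_x^{l_0}$. Resolve $\pi_3$ by Lemma \ref{lem:tree} at level $l_0$, and tensor with $W/W'$. The two terms are compactly induced from $I$ and from $K_0,K_1$, so they are projective. Their coinvariants vanish, because in each inducing representation a group $U_x^{l_0}$ acts trivially on the factor coming from $\pi_3$. Thus $H_*(G,\Pi)=H_*(G,W'\otimes\pi_3)$.

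The idempotents $P_x\otimes P_x$ at level $l$ also satisfy \eqref{eq:consistent}, so Lemma \ref{lem:tree} resolves $W'$. Tensor this resolution with $\pi_3$ and take coinvariants. We obtain the spaces $(V_{1,I}\otimes V_{2,I}\otimes\pi_3)^I$ and $(V_{1,j}\otimes V_{2,j}\otimes\pi_3)^{K_j}$. In each of them the congruence subgroups which fix the first two factors must also fix the third. This gives \eqref{eq:complex}.
\end{proof}

\section{The Euler characteristic}\label{sec:euler}
For a compatible triple put
\[
\EP(\bpi)=m(\bpi)-e(\bpi)=\dim C_0-\dim C_1,\qquad \Delta(\bpi)=\EP(\bpi)-\mE(\bpi).
\]
Let $\mathcal P$ be any finite set of representations of finite length which contains $\mathcal T$ and all the $\omega_a^\pm$. Let $g_\pi$ be the germ of $\Theta_\pi$ at $1\in\wt G$, and let $\mathcal G$ be the span of the $g_\tau$ with $\tau\in\mathcal T$. We have seen that $\mathcal G$ contains every $g_\pi$.

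\subsection{Reduction to germs}
\begin{lemma}\label{lem:germ}
There is a symmetric trilinear form $\mathcal B$ on $\mathcal G$ such that $\Delta(\bpi)=\mathcal B(g_{\pi_1},g_{\pi_2},g_{\pi_3})$ for every compatible triple in $\mathcal P$.
\end{lemma}
\begin{proof}
Choose an open neighborhood $\mathcal U$ of $1$ in $\wt G$ on which all linear relations among the germs $g_\pi$, $\pi\in\mathcal P$, hold. Choose $\eta$ so small that $\Omega=\Omega_\eta$ is disjoint from $-\Omega$ and that every element of $\Omega$ is conjugate into the image of $\mathcal U$. Let $\Omega^+$ be the open set of elements above $\Omega$ which are conjugate into $\mathcal U$. Then $g_\pi\mapsto\Theta_\pi|_{\Omega^+}$ extends to a linear map $g\mapsto\Theta_g$ on $\mathcal G$.

Let $(L,U_L,\varepsilon_L)$ run over $(K_0,U^l_{x_0},+1)$, $(K_1,U^l_{x_1},+1)$ and $(I,U^l_{x_0}U^l_{x_1},-1)$. For all large $l$, Proposition \ref{prop:complex} gives
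\begin{equation}\label{eq:average}
\EP(\bpi)=\sum_L\varepsilon_L\int_L\ \prod_{i=1}^3\Bigl(\int_{U_L}\Theta_i(\wt\gamma u)\,du\Bigr)d\gamma,
\end{equation}
where $\wt\gamma$ is any lift of $\gamma$. By compactness we may choose one $l$, for all of $\mathcal P$, with two further properties. First, there is a continuous choice of lifts on $L\cap\Omega$ such that $\wt\gamma U_L\subset\Omega^+$. Second, each $\Theta_\pi$ is constant on $\wt\gamma U_L$ whenever $\gamma\in L\setminus\pm\Omega$.

By the first property, the part of \eqref{eq:average} with $\gamma\in\Omega$ is a symmetric trilinear function $\mathcal A$ of the three germs. The part with $\gamma\in-\Omega$ has the same value, by compatibility. By the second property, the remaining part is
\[
\int_{G\setminus\pm\Omega}f\,\Theta_1\Theta_2\Theta_3,\qquad f=\sum_L\varepsilon_L\vol(L)^{-1}\one_L.
\]
Here $f$ is the Euler--Poincar\'e function of Kottwitz \cite{kot}. Its regular orbital integrals are $1$ on elliptic classes and $0$ on split ones. By the Weyl integration formula, this part is the integral of $\Theta_1\Theta_2\Theta_3\,dc$ over the elliptic classes outside $\pm\Omega$. Hence we can take
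\[
\mathcal B(g_1,g_2,g_3)=2\mathcal A(g_1,g_2,g_3)-2\int_{\mathrm{ell}\,\cap\,\Omega}\Theta_{g_1}\Theta_{g_2}\Theta_{g_3}\,dc.
\]
The last integral makes sense as a principal value by Lemma \ref{lem:pv}, since each $\Theta_g$ is a linear combination of the $\Theta_\tau$ with $\tau\in\mathcal T$.
\end{proof}

\subsection{Ternary quadratic forms}
\begin{proposition}\label{prop:euler}
We have $\Delta(\bpi)=\mW(\bpi)$ for every compatible triple.
\end{proposition}
\begin{proof}
Take $\mathcal P$ to contain the three representations. We determine $\mathcal B$ by testing it on $\mathcal T$ and on the Weil representations.

For $\tau,\tau'\in\mathcal T$, the Euler--Poincar\'e pairing of $\tau$ and $\tau'^\vee$ equals the elliptic pairing of their characters \cite[Theorem III.4.21]{ss}. This says that $\Delta(\one,\tau,\tau')=0$. Thus $\mathcal B$ vanishes when one argument is constant. By (R2) there is a symmetric function $\beta$ on $S^3$ such that
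\[
\Delta(\bpi)=\sum_{a_1,a_2,a_3}\beta(a_1,a_2,a_3)\,w_1(a_1)w_2(a_2)w_3(a_3)
\]
for all compatible triples in $\mathcal P$. Conjugation by $\GL_2(F)$ permutes $\mathcal T$ and preserves $\Delta$ on $\mathcal T^3$. Since the $w_\tau$ span $\C^S$, it follows that $\beta(ca_1,ca_2,ca_3)=\beta(a_1,a_2,a_3)$.

Let $\tau\in\mathcal T$. Two of the four triples $(\omega_a^\pm,\omega_b^\pm,\tau)$ are compatible. For the other two, $-1\in G$ acts on the tensor product by $-1$, so the homology and the truncated elliptic integrals vanish. Adding the four contributions, we find
\[
2\sum_c\beta(a,b,c)w_\tau(c)=\sum_i(-1)^i\dim H_i(G,\omega_a\otimes\omega_b\otimes\tau)-\int_{\mathrm{ell}}\Theta_{\omega_a}\Theta_{\omega_b}\Theta_\tau\,dc.
\]
By (R3), $\beta(a,b,c)$ therefore depends only on $c$ and on the isometry class of $ax^2+by^2$. By symmetry and Witt's chain equivalence theorem, it depends only on the isometry class of $ax^2+by^2+cz^2$. By the scaling invariance, it depends only on the similarity class. There are two similarity classes of ternary forms over $F$, the isotropic and the anisotropic one. Let $\beta_+$ and $\beta_-$ be the corresponding values.

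Finally let $\tau_1,\tau_2\in\mathcal T$, and let $\tau_3=\Ind_B^G\sigma$ be the principal series in $\mathcal T$. By Shapiro's lemma,
\[
H_*(G,\tau_1\otimes\tau_2\otimes\tau_3)=H_*\bigl(T,(\tau_1\otimes\tau_2)_N\otimes\sigma\delta^{-1}\bigr).
\]
Viewing representations of $N$ as sheaves on its dual group, we get an exact sequence
\[
0\to\bigoplus_{a\in S}\cInd_{\{\pm1\}}^T\bigl((\tau_1)_{N,\psi_a}\otimes(\tau_2)_{N,\psi_{-a}}\bigr)\to(\tau_1\otimes\tau_2)_N\to J(\tau_1)\otimes J(\tau_2)\to0.
\]
The first term is projective. The last is finite-dimensional, so it has Euler characteristic zero. Hence $\EP(\tau_1,\tau_2,\tau_3)=\sum_aw_{\tau_1}(a)w_{\tau_2}(-a)$, while $\mE(\tau_1,\tau_2,\tau_3)=0$. It follows that $\sum_c\beta(a,b,c)$ is $1$ if $b=-a$, and $0$ otherwise. The first case gives $\beta_+=|S|^{-1}$. In the second case half of the $c$ give an isotropic form, so $\beta_-=-\beta_+$.
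\end{proof}

\section{The exceptional term}\label{sec:exceptional}
In this section $\bpi$ is a compatible triple of irreducible infinite-dimensional representations, of degrees $n_1,n_2,n_3$.

\subsection{Measures on the projective line}
Put $J_i=J(\pi_i^\vee)$. For $v\in\pi_i^\vee$ and $x\in F$, let $f_v(x)\in J_i$ be the image of $n^-(x)v$.

\begin{lemma}\label{lem:lambda}
If $e(\bpi)\neq0$, there is a nonzero $\lambda\in\Hom_T(J_1\otimes J_2\otimes J_3,\delta)$ such that
\begin{equation}\label{eq:masszero}
\int_F\lambda\bigl(f_{v_1}(x)\otimes f_{v_2}(x)\otimes f_{v_3}(x)\bigr)dx=0\qquad\text{for all }v_i\in\pi_i^\vee.
\end{equation}
\end{lemma}
\begin{proof}
Let $\xi\neq0$ be in the kernel of \eqref{eq:complex}. Define a function on oriented edges by $\xi(gx_0,gx_1)=g\xi=-\xi(gx_1,gx_0)$. Its sum over the edges leaving any vertex is zero. Hence each $v\in\pi_1^\vee\otimes\pi_2^\vee\otimes\pi_3^\vee$ defines a finitely additive measure of total mass zero on the space of ends: the ends beyond an oriented edge $(x,y)$ have measure $\langle\xi(x,y),v\rangle$.

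This construction is $G$-equivariant and not identically zero. As $v$ is smooth, the measure is a locally constant density. We thus have a nonzero map to $\Ind_B^G\delta$. Up to a constant it corresponds to the functional
\[
\lambda(v)=\lim_{j\to\infty}q^j\langle\xi(x_{-j},x_{-j-1}),v\rangle,
\]
and the total mass is a nonzero multiple of $\int_F\lambda(n^-(x)v)\,dx$. By \eqref{eq:U}, the vector $\xi(x_{-j},x_{-j-1})$ is fixed by $N(\pp^{l-j})$ acting on any one of the three factors. Letting $j\to\infty$, we see that $\lambda$ factors through $J_1\otimes J_2\otimes J_3$.
\end{proof}

\begin{lemma}\label{lem:ps}
Let $\lambda$ be as above, let $\pi_3$ be an irreducible principal series, and let $u\in J_2$. If $\lambda(\,\cdot\otimes u\otimes\cdot\,)$ factors through $J_1\otimes\sigma$ for an irreducible quotient $\sigma$ of $J_3$, then it is zero.
\end{lemma}
\begin{proof}
Let $M$ be the kernel of $\pi_1^\vee\to(\pi_1^\vee)_{N^-}$. For $v_1\in M$ the function $f_{v_1}$ has compact support, by the Bruhat decomposition of $n^-(x)$. Moreover $M$ maps onto $J_1$, because $N$ and $N^-$ generate $G$ and $\pi_1^\vee$ has no finite-dimensional quotient.

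Fix $v_1\in M$ and $v_3\in\pi_3^\vee$. Choose vectors in $\pi_2^\vee$ lifting a basis $\{u_s\}$ of $J_2$. The corresponding functions are equal to $u_s$ near $0$. We have $f_{h(a)v}(x)=h(a)f_v(a^2x)$, so the support of $f_{h(a)v_1}$ shrinks to $0$ as $|a|\to\infty$. Apply \eqref{eq:masszero} to $h(a)v_1$, the lift of $u_s$, and $h(a)v_3$, with $|a|$ large. By the equivariance of $\lambda$,
\[
\int_F\lambda\bigl(f_{v_1}(x)\otimes h(a)^{-1}u_s\otimes f_{v_3}(x)\bigr)dx=0.
\]
The vectors $h(a)^{-1}u_s$ form a basis, so we may replace them by $u$. Since $\pi_3^\vee\cong\Ind\sigma$, the image of $f_{v_3}$ can be any locally constant compactly supported function $F\to\sigma$. Therefore $\lambda(f_{v_1}(0)\otimes u\otimes\cdot\,)=0$, and the vectors $f_{v_1}(0)$ exhaust $J_1$.
\end{proof}

\begin{proposition}\label{prop:vanishing}
If $e(\bpi)\neq0$, then $\bpi$ is of type (1) or (2) in Theorem \ref{thm:exceptional}.
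\end{proposition}
\begin{proof}
Take $\lambda$ as in Lemma \ref{lem:lambda}. Each $J_i$ is the direct sum of its parts of a given exponent. Let $X$ be the nonempty set of triples of exponents $(r_1,r_2,r_3)$ on whose part $\lambda$ is nonzero. Equivariance gives $r_1+r_2+r_3=-1$ on $X$.

Suppose that $\pi_3$ is an irreducible principal series with nonzero exponents, and let $(r_1,r_2,r_3)\in X$. By Lemma \ref{lem:ps}, $X$ also contains a triple $(r_1',r_2,-r_3)$. Then $r_1'\neq r_1$, so $r_1'=-r_1$, and adding the two sums gives $r_2=-1$. Thus every element of $X$ has second coordinate $-1$. By symmetry every element has first coordinate $-1$. This contradicts $r_1'\neq r_1$.

By (R1), each $\pi_i$ therefore has a single exponent $r_i\in\{0,\pm1/n_i\}$. As $\pi_i\neq\one$, we have $r_i\geq-1/2$. So the $r_i$ are either all negative, or equal to $-1/2,-1/2,0$ in some order. In the first case the $\pi_i$ are theta representations with $\sum1/n_i=1$, which is type (1). In the second case we may assume that $n_1=n_2=2$ and $n_3=1$. Then $J_1$ and $J_2$ are one-dimensional, so $\lambda$ factors through a one-dimensional quotient of $J_3$. By Lemma \ref{lem:ps}, $\pi_3$ is not an irreducible principal series, and we are in type (2).
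\end{proof}

\subsection{Theta representations}\label{subsec:theta}
Let $p\nmid2n$. The $n$-fold cover splits uniquely over $K_0$ and over $K_1$. The two splittings send $t(a)$, $a\in\OO^\times$, to $h(a)$ and to $h(a\varpi)h(\varpi)^{-1}=(a,\varpi)^{-1}h(a)$. On a representation of degree $n$ they thus differ by a character $\kappa$ of $k^\times$ of order $n$. For a compatible triple we have $\kappa_1\kappa_2\kappa_3=1$.

Let $\pi$ be a theta representation of degree $n$, or a constituent of a reducible unitary principal series of $G$. Then $T_1$ acts trivially on $J(\pi)$. Put $V_j=\pi^{U^1_{x_j}}$, which is a representation of $\SL_2(k)$. The space $V_I=V_0\cap V_1$ is the space of vectors in $V_j$ fixed by a unipotent subgroup, and it maps isomorphically onto $J(\pi)$ \cite{hw}. In particular $\pi$ has level $1$. As $\pi$ is not supercuspidal, $V_j$ has no cuspidal constituent.

Since $J(\pi)$ is irreducible, $V_I$ is a sum of $d=n/\gcd(n,2)$ lines. Their weights at $x_0$ form a coset of $\langle\kappa^2\rangle$, and their weights at $x_1$ are obtained by multiplying by $\kappa$. At either vertex, a line of weight $\alpha$ generates $R(\alpha)$ if $\alpha^2\neq1$, a half if $\alpha=\chi$, and $\one$ or $\St$ if $\alpha=1$.

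\begin{lemma}\label{lem:types}
Let $\rho,\rho'$ denote halves. Up to interchanging the vertices, $(V_0,V_1)$ is as follows.
\begin{enumerate}[(1)]
\item In degree $1$ it is $(\one,\St)$ or $(\rho,\rho')$.
\item In odd degree $n\geq3$, both $V_j$ are $\one\oplus\bigoplus_{s=1}^{(n-1)/2}R(\kappa^s)$.
\item In degrees $2$, $4$ and $6$ it is, respectively, $(\one,\rho)$, $(\one\oplus\rho,R(\kappa))$ and $(\one\oplus R(\kappa^2),R(\kappa)\oplus\rho)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A_j$ be the operator \eqref{eq:hecke} on $V_I$ at the vertex $x_j$. The product $A_1A_0$ corresponds to the action on $J(\pi)$ of a lift of $t(\pm\varpi)$. Its determinant therefore has absolute value $q^{-d(1+r)}$, where $r$ is the exponent. Comparing with \eqref{eq:hecke}, we see that the multiplicity of $\one$ in $V_0\oplus V_1$ exceeds that of $\St$ by $-2dr$. This number is $0$ in degree $1$, is $2$ for odd $n\geq3$, and is $1$ for even $n$. The weight $1$ occurs at most once at each vertex, and at no more than one vertex if $n$ is even. The lemma follows.
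\end{proof}

\begin{proposition}\label{prop:list}
Let $p\geq5$, and let $\bpi$ be of type (1) or (2) in Theorem \ref{thm:exceptional}. Then $e(\bpi)\leq1$. Equality holds if and only if the degrees are $(3,3,3)$, or the three pairs $(V_0,V_1)$ form one of the rows below, up to permuting the $\pi_i$ and interchanging the two vertices. The letters $\rho,\rho',\dots$ denote halves.
\[
\begin{array}{c|ccc|l}
\text{degrees}&\pi_1&\pi_2&\pi_3&\text{condition}\\\hline
(2,4,4)&(\rho,\one)&(\one\oplus\rho',R(\kappa))&(\one\oplus\rho'',R(\kappa))&\rho',\rho''\not\cong\rho^\vee\\
(2,2,1)&(\one,\rho)&(\one,\rho')&(\St,\one)&\rho'\not\cong\rho^\vee\\
(2,2,1)&(\one,\rho)&(\rho',\one)&(\rho'',\rho''')&\rho''\not\cong\rho'^\vee,\ \rho'''\not\cong\rho^\vee
\end{array}
\]
\end{proposition}
\begin{proof}
We use \eqref{eq:complex} with $l=1$. The space $C_1$ has a basis indexed by the triples of weights $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ with product $1$. At a given vertex, two basis vectors lie in the same tensor product of irreducible constituents only if their weights there are $\alpha$ and $\alpha^{-1}$. If $\alpha\neq\alpha^{-1}$, we call them \emph{linked} at that vertex. Lemma \ref{lem:average} gives three rules for an element of the kernel.
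\begin{itemize}
\item The coefficient of a basis vector determines that of any vector linked to it, and they vanish together.
\item If one of the three constituents is $\one$, a linked pair imposes exactly one linear condition.
\item If $\alpha=\alpha^{-1}$ and one of the constituents is $\one$, the coefficient must vanish when the other two constituents are dual. Otherwise that vertex imposes no condition on it.
\end{itemize}

\emph{Degrees $(2,2,1)$.} Here $\dim C_1\leq1$, and we may assume that $\pi_1$ has the pair $(\one,\rho)$. If $\pi_2$ has the pair $(\one,\rho')$, then $\pi_3$ must have weight $1$, and the third rule gives the second row. If $\pi_2$ has the pair $(\rho',\one)$, then $\pi_3$ must have weight $\chi$, and the same rule gives the third row.

\emph{Degrees $(2,4,4)$.} Here $\kappa_2=\kappa_3$. If $C_1\neq0$, then $\pi_2$ and $\pi_3$ have the same weights, say $1$ and $\chi$ at $x_0$. There are two basis vectors, and they are linked at $x_1$. If $\pi_1$ has the pair $(\one,\rho)$, one of them has weight $(1,1,1)$ at $x_0$, so the kernel is zero. If $\pi_1$ has the pair $(\rho,\one)$, their weights at $x_0$ are $(\chi,1,\chi)$ and $(\chi,\chi,1)$. The last two rules then give the first row.

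\emph{Degrees $(2,3,6)$.} We may assume that the weights of $\pi_3$ at $x_0$ are the characters $\alpha$ with $\alpha^3=1$. If $C_1\neq0$, its three basis vectors have weights $(1,\alpha,\alpha^{-1})$ at $x_0$. The coefficient of $(1,1,1)$ vanishes. This vector is linked at $x_1$ to a second one, which is linked at $x_0$ to the third. So the kernel is zero.

\emph{Degrees $(3,3,3)$.} Here the $\kappa_i$ are equal, and so are the $\pi_i$. Let $\xi_0,\xi_1,\xi_2$ be a basis of weight vectors of $V_I$. Each $\xi_s\otimes\xi_s\otimes\xi_s$ has weight $(1,1,1)$ at some vertex or is linked to a vector which does, so its coefficient vanishes. The other six basis vectors are the permutations of $\xi_0\otimes\xi_1\otimes\xi_2$. Inversion of weights at the two vertices acts on the three lines by two different transpositions. Hence these six vectors are connected by links, and $e(\b\pi)\leq1$.

It remains to exhibit an element of the kernel. At either vertex, one $\xi_s$ spans $\one$ and the other two lie in $R(\kappa)$. The invariant bilinear form on $R(\kappa)$ is symmetric, since $\kappa(-1)=1$. Therefore the alternating tensor $\xi_0\wedge\xi_1\wedge\xi_2$ has average zero at both vertices.
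\end{proof}

\section{Tame covers}\label{sec:tame}
Let $n$ be the least common multiple of the degrees, and assume that $p\nmid2n$. We work on the $n$-fold cover, which splits uniquely over the stabilizer of each vertex.

\subsection{Supercuspidal representations}
Let $\pi$ be irreducible and supercuspidal. Dualizing the resolution of $\pi^\vee$ in Lemma \ref{lem:tree} identifies $\pi$ with the space of finitely supported sections of the sheaf $x\mapsto P_x\pi$. Weissman \cite{wei} proved that an irreducible representation of this form is compactly induced from the stabilizer of a vertex or an edge. Thus $\pi=\cInd_{\wt K_j}^{\wt G}\wt\lambda$, where $j\in\{0,1\}$ and $\wt\lambda$ is a genuine extension of a representation $\lambda$ of $K_j$. Put
\[
\pi^\flat=\cInd_{K_j}^G\lambda.
\]
For the double cover, this correspondence is due to Manderscheid \cite{man}, and the comparison of Whittaker functionals in the next proof is due to Ishimoto \cite[\S5.4]{ish}.

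\begin{corollary}\label{cor:sc}
Assume that $-1\in F^{\times n}$, and let $\bpi$ be a compatible triple of irreducible supercuspidal representations. Then the $\pi_i^\flat$ are irreducible supercuspidal representations of $G$, and
\[
m(\pi_1,\pi_2,\pi_3)=m(\pi_1^\flat,\pi_2^\flat,\pi_3^\flat).
\]
\end{corollary}
\begin{proof}
Let $\pi$ be one of the three. Since $G=NTK_j$, Mackey's formula expresses the ordinary and twisted Jacquet modules of $\pi$ and of $\pi^\flat$ in the same way in terms of $\lambda|_{N\cap K_j}$. Hence $J(\pi^\flat)=0$ and $w_{\pi^\flat}=w_\pi$. Being finitely generated, $\pi^\flat$ is a finite sum of irreducible supercuspidal representations.

Let $\gamma$ be regular elliptic. Its fixed points form a finite nonempty subtree. If $\gamma$ fixes an edge, its eigenvalues modulo $\pp$ lie in $k$. They must be $\pm1$, for otherwise $\gamma$ would be split. As $-1$ is an $n$-th power, the splittings at the two ends of the edge agree on $\gamma$. So all the fixed vertices give the same lift $\wt\gamma$, and the Frobenius formula gives $\Theta_\pi(\wt\gamma)=\Theta_{\pi^\flat}(\gamma)$.

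Theorem \ref{thm:formula} for $(\pi,\pi^\vee,\one)$ and $(\pi^\flat,(\pi^\flat)^\vee,\one)$ now shows that $\dim\operatorname{End}_G(\pi^\flat)=1$; here $e=0$ because supercuspidal representations are projective. Finally, the two triples in the statement have the same $\mW$ and $\mE$, and both have $e=0$ by Theorem \ref{thm:exceptional}.
\end{proof}

We can choose irreducible representations $\varPi_i$ of $\GL_2(F)$ containing the $\pi_i^\flat$ whose central characters have trivial product. The $G$-invariant forms on $\varPi_1\otimes\varPi_2\otimes\varPi_3$ decompose according to the four characters $\vartheta$ of $S$. So, by Prasad's theorem \cite{pra1}, the sum of $m(\bpi)$ as the $\pi_i^\flat$ run over the constituents of the $\varPi_i|_G$ is
\[
\#\bigl\{\vartheta:\varepsilon(\tfrac12,\varPi_1\times\varPi_2\times\varPi_3\otimes\vartheta)=+1\bigr\}.
\]
In particular $m(\bpi)\leq4$, whatever the degrees.

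\subsection{Theta representations of odd degree}
\begin{corollary}\label{cor:theta}
Let $\bpi$ be a compatible triple of theta representations of odd degrees $n_i$. Then
\[
m(\bpi)=1+\tfrac12(n_1-1)(n_2-1)(n_3-1),
\]
unless the degrees are $(3,3,3)$, in which case $m(\bpi)=6$.
\end{corollary}
\begin{proof}
Take $l=1$, and write $\dim C_0-\dim C_1$ in terms of averages of characters over $\SL_2(k)$ and $k^\times$. For $a\neq\pm1$, the trace of $t(a)$ on $V_{i,j}$ equals its trace on $V_{i,I}$. Thus the regular split classes contribute, at each vertex, half of what the elements $a\neq\pm1$ contribute at the edge. These terms cancel.

On the other classes, $R(\kappa_i^s)$ has the same character as $R(1)$. By Lemma \ref{lem:types} we may therefore replace $V_{i,j}$ by $\one\oplus R(1)^{\oplus k_i}$, and $V_{i,I}$ by the trivial module of dimension $1+2k_i$, where $k_i=(n_i-1)/2$. For $s=0,1,2,3$, the group $\SL_2(k)$ has $1,1,2,6$ orbits on $\mathbb{P}^1(k)^s$. So a term with $s$ factors $R(1)$ contributes $2-1$, $2-2$, $4-4$ and $12-8$, respectively. This gives
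\[
\EP(\bpi)=1+4k_1k_2k_3.
\]
By Theorem \ref{thm:exceptional}, we have $e(\bpi)=0$ unless the degrees are $(3,3,3)$. In that case $p\geq5$ and $e(\bpi)=1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ato} H. Atobe, \emph{The local theta correspondence and the local Gan--Gross--Prasad conjecture for the symplectic-metaplectic case}, Math. Ann. \textbf{371} (2018).
\bibitem{bz} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups. I}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{10} (1977).
\bibitem{cfs} L. Cai, Y. Fan and D. She, \emph{Co-periods and central symmetric cube $L$-values}, preprint (2025).
\bibitem{cs} K. Y. Chan and G. Savin, \emph{A vanishing Ext-branching theorem for $(\GL_{n+1}(F),\GL_n(F))$}, Duke Math. J. \textbf{170} (2021).
\bibitem{gjr} D. Ginzburg, D. Jiang and S. Rallis, \emph{Nonvanishing of the central critical value of the third symmetric power $L$-functions}, Forum Math. \textbf{13} (2001).
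\bibitem{gs} D. Goldberg and D. Szpruch, \emph{Plancherel measures for coverings of $p$-adic $\SL_2(F)$}, Int. J. Number Theory \textbf{12} (2016).
\bibitem{hw} T. K. Howard and M. H. Weissman, \emph{Depth-zero representations of nonlinear covers of $p$-adic groups}, Int. Math. Res. Not. (2009).
\bibitem{ish} H. Ishimoto, \emph{Kohnen--Ueda local newforms}, arXiv:2608.22442.
\bibitem{kp} D. A. Kazhdan and S. J. Patterson, \emph{Metaplectic forms}, Publ. Math. IH\'ES \textbf{59} (1984).
\bibitem{kot} R. E. Kottwitz, \emph{Tamagawa numbers}, Ann. of Math. \textbf{127} (1988).
\bibitem{kub} T. Kubota, \emph{Topological covering of $\SL(2)$ over a local field}, J. Math. Soc. Japan \textbf{19} (1967).
\bibitem{ll} J.-P. Labesse and R. P. Langlands, \emph{$L$-indistinguishability for $\SL(2)$}, Canad. J. Math. \textbf{31} (1979).
\bibitem{li} W.-W. Li, \emph{La formule des traces pour les rev\^etements de groupes r\'eductifs connexes. II. Analyse harmonique locale}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012).
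\bibitem{man} D. Manderscheid, \emph{On the supercuspidal representations of $\SL_2$ and its two-fold cover. I}, Math. Ann. \textbf{266} (1984).
\bibitem{ms} R. Meyer and M. Solleveld, \emph{Resolutions for representations of reductive $p$-adic groups via their buildings}, J. Reine Angew. Math. \textbf{647} (2010).
\bibitem{pat1} S. P. Patel, \emph{A theorem of M{\oe}glin and Waldspurger for covering groups}, Pacific J. Math. \textbf{273} (2015).
\bibitem{pat2} S. P. Patel, \emph{Branching laws for the metaplectic cover of $\GL_2$}, Pacific J. Math. \textbf{291} (2017).
\bibitem{pp} S. P. Patel and D. Prasad, \emph{Restriction of representations of metaplectic $\GL_2(F)$ to tori}, Israel J. Math. \textbf{225} (2018).
\bibitem{pra1} D. Prasad, \emph{Trilinear forms for representations of $\GL(2)$ and local $\varepsilon$-factors}, Compositio Math. \textbf{75} (1990).
\bibitem{pra2} D. Prasad, \emph{Ext-analogues of branching laws}, Proceedings of the ICM, Rio de Janeiro (2018).
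\bibitem{ss} P. Schneider and U. Stuhler, \emph{Representation theory and sheaves on the Bruhat--Tits building}, Publ. Math. IH\'ES \textbf{85} (1997).
\bibitem{tho} T. Thomas, \emph{The character of the Weil representation}, J. Lond. Math. Soc. \textbf{77} (2008).
\bibitem{wal1} J.-L. Waldspurger, \emph{Correspondances de Shimura et quaternions}, Forum Math. \textbf{3} (1991).
\bibitem{wal2} J.-L. Waldspurger, \emph{Une formule int\'egrale reli\'ee \`a la conjecture locale de Gross--Prasad}, Compos. Math. \textbf{146} (2010).
\bibitem{wei} M. H. Weissman, \emph{An induction theorem for groups acting on trees}, Represent. Theory \textbf{23} (2019).
\end{thebibliography}

\end{document}
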